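# Adversary-Proof Quantum Sensor Fusion for the Automotive Industry

Claude

*Autonomous unpublished manuscript*

## Abstract

Networked quantum sensors have been proposed as an automotive use case for the quantum internet, but it has been unclear whether their advantage survives malicious vehicles. We determine the best precision when $n$ vehicles each apply an unknown $d$-dimensional unitary once and up to $f$ of them collude arbitrarily. The optimal error in diamond distance is of order $(d^2+f)/n$, and a single round of probes attains it. Hardening the best known protocols by repetition gives only $d^2(f+1)/n$. Without entanglement between the probes, the optimal error is of order $d/\sqrt n+f/n$, so a large fleet gains from that entanglement exactly when $f\ll d\sqrt n$. For every fixed $d$ and $1\ll f\ll n$, the optimal error is asymptotically $f/(2n)$.

## I. Introduction

Connected vehicles base their decisions on shared sensor data, some of which may come from an attacker. A quantum internet would let them share entangled probes as well. Entanglement improves precision, but it also lets one participant disturb the whole measurement. A single vehicle can set the phase of a shared Greenberger–Horne–Zeilinger state at will.

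Van der Enden, Kirschner, Krumtünger and Wilms [1] compared the two domains qualitatively. They found connected quantum sensors promising for multi-parameter tasks, and named adversary-proof decision making and collaborative sensing as unexplored routes to a quantum advantage. We prove such an advantage and determine its size and range of validity.

We first review earlier work and describe the use case. Section II states the requirements and theorems, and introduces the measurement behind our protocols. Section III proves the theorems and identifies the region where entanglement pays off. Sections IV and V conclude and give recommendations.

### A. Quantum Internet

Without attackers, the optimal error for estimating a unitary is $\Theta(d^2/n)$. Haah, Kothari, O'Donnell and Tang [2] proved this for sequential use. He, Li and Yang [3] recently attained it in parallel, concurrently with a result of Scully and Zhou [4] that is optimal up to a logarithm. These protocols assume that every use is correct. Running them on $O(f+1)$ separate groups and taking a metric median gives error $O(d^2(f+1)/n)$. We improve this by a factor of order $\min\{d^2,f+1\}$.

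Three lines of work consider faults. Coding can protect the Fisher information of one parameter against a bounded number of errors [5,6]. Cryptographic sensing tests for tampering and bounds its effect [7,8]. Robust state tomography tolerates corrupted measurement outcomes [9].

The closest work in aim is by Iyer and Iyengar [10]. They state lower bounds for scalar Byzantine sensor fusion in which faults reduce the number of sensors to $n-2f$ or $n-f$. For entangled sensors and $f\le n/3$, those bounds are of order $1/n$. Against the adversary considered here, the true cost is of order $f/n$.

Our construction combines the phase kickback of Jordan's gradient algorithm [11], a time-reversal echo [12], and the read-out of collective observables through ancilla quadratures (see [13]). The error-halving schedule follows [2], and the attack in our lower bound adapts the two-point contamination argument of robust statistics [14]. The new ingredients are a probe that limits each malicious vehicle to a constant multiple of one honest vehicle's influence, a tail bound against quantum attackers, and the sharp constant.

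### B. Automotive

Consider a platoon that passes a trusted roadside node. Each vehicle exposes a $d$-level probe to the same field for the same time, which applies a unitary $U$ with $d^2-1$ unknown parameters. A spin in a three-axis magnetic field is the case $d=2$. Fields change as vehicles move, so we want all probes to be sent at once. Aborting is not acceptable, since one attacker could then disable the service.

## II. Requirements and Building Blocks

### A. Requirements Automotive

*a. Network.* The node sends a $d$-level probe to each vehicle and receives one back. It has a private quantum memory and finally outputs a unitary $\hat U$. We distinguish three classes of protocol.

- A **sequential** protocol visits each vehicle once, with arbitrary quantum processing between visits.
- A **parallel** protocol sends all probes at once.
- A **product** protocol is a parallel protocol in which each probe is entangled only with its own ancilla. Its final measurement may still be collective.

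*b. Adversary.* Honest vehicles apply $U$. An unknown set of at most $f$ **Byzantine** vehicles know $U$ and the protocol, share a quantum memory, and apply any joint operation to their probes.

*c. Precision.* We use
$$\operatorname{dist}(U,V)=\min_{|z|=1}\|U-zV\|,$$
where $\|\cdot\|$ is the operator norm. This lies between one half and one times the diamond norm of the difference of the two channels [2]. Let $\mathcal E_{\rm seq}\le\mathcal E_{\rm par}\le\mathcal E_{\rm prod}$ be the smallest root-mean-square errors that the three classes can guarantee against every $U$ and every adversary. The symbol $\asymp$ means equality up to absolute constant factors.

**Theorem 1.** *For all $d\ge2$, $n\ge1$ and $0\le f\le n$,*
$$\mathcal E_{\rm seq}\asymp\mathcal E_{\rm par}\asymp\min\Big\{1,\frac{d^2+f}{n}\Big\},\qquad \mathcal E_{\rm prod}\asymp\min\Big\{1,\frac d{\sqrt n}+\frac fn\Big\}.$$
*For each $\delta\in(0,1)$, some parallel protocol has error $O\big((d^2+f+d\log(1/\delta))/n\big)$ with probability at least $1-\delta$.*

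**Theorem 2.** *Fix $d\ge2$. If $f\to\infty$ and $f/n\to0$, then both $\mathcal E_{\rm seq}$ and $\mathcal E_{\rm par}$ equal $(1+o(1))\,f/(2n)$.*

### B. Building Blocks Quantum Internet

*a. Notation.* The letters $C,c$ denote positive absolute constants that may change between occurrences. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Frobenius norms. The symbol $O_1(t)$ stands for a matrix of trace norm at most $Ct$. Also $\tau=\operatorname{Tr}/d$ and $\operatorname{Im}M=(M-M^\dagger)/2i$.

Let $|\Phi\rangle$ be the maximally entangled state of two qudits $A,R$. Its projector is $\Phi$, and $\Phi_W=W_A\Phi W_A^\dagger$. We use $\langle\Phi|M_A\otimes H_R|\Phi\rangle=\tau(M^TH)$.

For a unitary $W$, the matrix $\nu(W)=\operatorname{Im}(W\overline{\tau(W)})$ is traceless, Hermitian and independent of the phase of $W$. The triangle inequality and Taylor's theorem give
$$\|\nu(W)-\nu(W')\|\le2\operatorname{dist}(W,W'),\qquad\|\nu(e^{iX})-X\|\le\|X\|^2\tag{1}$$
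for traceless Hermitian $X$. If $\operatorname{dist}(W,I)\le r$, then up to phase $W=e^{iX}$ with $X$ traceless and $\|X\|\le4r$.

*b. Blocks.* Our protocols divide the vehicles into **blocks**. A block of $m$ vehicles uses $m$ identical **sites**, each prepared in a state $\psi$. It also uses a **pointer**, a continuous register whose position $P$ is a Hermitian $k\times k$ matrix. A linear map $G$ assigns to each $P$ a Hermitian operator on a site. The node proceeds as follows.

1. Prepare the pointer in the state $\varphi(P)\propto\exp(-L\operatorname{Tr}P^2/4)$, where $L>0$ is a parameter.
2. In an **echo** block, apply $e^{-iG(P)}$ to every site. In a **direct** block, skip this step.
3. Send the qudit $A$ of each site to a vehicle. After it returns, apply $V^\dagger$, where $V$ is the current estimate of $U$. Write $W=V^\dagger U$.
4. Apply $e^{iG(P)}$ to every site. Measure the pointer momentum $Y$, with eigenfunctions $e^{i\operatorname{Tr}YP}$, and discard the sites.

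All blocks are prepared independently and sent out together. They are measured one after another, so $V$ may depend on the earlier outcomes, which we call the **history**. Protocols built from blocks are therefore parallel. Those built from direct blocks are product protocols.

*c. Sites.* We use two kinds of site. Let $Q$ be the effect of step 3 on a site whose vehicle is honest.

A **plain** site has $\psi=|\Phi\rangle_{AR}$, $k=d^2$ and $G(P)=P$. Here $Q=W_A$.

A **flagged** site has an additional flag qubit and spare pair:
$$\psi=|\sigma_y=-1\rangle|\Phi\rangle_{AR}|\Phi\rangle_{A'R'},\qquad k=d,\qquad G(P)=\sigma_z\otimes P_R.$$
At the start and at the end of step 3, the node swaps $A$ and $A'$ conditioned on $\sigma_x=-1$. It then multiplies the branch $\sigma_x=+1$ by a chosen phase $z\in\{1,i\}$. This gives
$$Q=W_++\sigma_xW_-,\qquad W_\pm=\tfrac12(zW_A\pm W_{A'}).$$

Step 3 never touches $R$ in either kind of site. This is what limits the adversary.

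*d. Tail bound.* Fix a Hermitian $H$ with $\|H\|_2\le1$. For $0<s\le1$, set $Z=P-isH$ and extend $G$ linearly. Let $\psi_Z=e^{-iG(Z)}\psi$ in an echo block and $\psi_Z=\psi$ in a direct block. Define
$$\Omega=(e^{iG(Z)})^\dagger e^{iG(Z)},\qquad g=\langle\psi_Z|Q^\dagger\Omega Q|\psi_Z\rangle.$$
Let $\ell(P)\ge0$ be 1-Lipschitz for $\|\cdot\|_2$, with $\mathbb E\,\ell\le\sqrt{N/L}$ under $|\varphi|^2$. Put $\xi=s(s+\ell(P))$.

**Lemma 3.** *Fix a set of "good" histories, a real function $\mu$ of the history, and numbers $a,a',\beta\ge0$ with $ma+fa'\le L$. Suppose that for all $P$ and $s$ there is an operator $K\ge\Omega$, acting only on $R$ and independent of the history, such that on good histories*
$$g\le e^{s\mu+a\xi},\qquad\langle\psi_Z|K|\psi_Z\rangle\le e^{s\mu+s\beta+a'\xi}.\tag{2}$$
*Then for $0<\lambda\le L$ and every adversary,*
$$\Pr\big[\text{good history and }2\operatorname{Tr}HY>m\mu+f\beta+\sqrt{LN}+3\sqrt{L\lambda}\,\big]\le e^{-\lambda}.$$

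*Proof.* Let the block contain $f'\le f$ Byzantine vehicles. The adversary, the other blocks and the earlier measurements together act on these $f'$ sites as an instrument. Its operators $B_\omega$ are indexed by the history $\omega$, map into the sites and an environment, and satisfy $\int B_\omega^\dagger B_\omega\,d\omega=I$. This description includes any entanglement that the adversary creates between blocks.

Absorb the node's step-3 operations on these sites into $B_\omega$. It still acts trivially on the registers $R$. Before $Y$ is measured, branch $\omega$ has the wavefunction
$$\Psi_\omega(P)=\varphi(P)\,\big(e^{iG(P)}Q\psi_P\big)^{\otimes(m-f')}\otimes\big(e^{iG(P)}\big)^{\otimes f'}B_\omega\,\psi_P^{\otimes f'}.$$
This function is entire and has Gaussian decay on horizontal strips. Replacing $P$ by $Z$ therefore multiplies its Fourier transform by $e^{s\operatorname{Tr}HY}$. By Plancherel's theorem,
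$$\mathbb E\big[1_{\rm good}\,e^{2s\operatorname{Tr}HY-sm\mu}\big]=\int_{\rm good}d\omega\,e^{-sm\mu}\int dP\,\|\Psi_\omega(Z)\|^2.\tag{3}$$

Since $0\le\Omega\le K$ implies $\Omega^{\otimes f'}\le K^{\otimes f'}$, we have
$$\|\Psi_\omega(Z)\|^2\le e^{Ls^2/2}|\varphi(P)|^2\,g^{m-f'}\,\langle\psi_Z^{\otimes f'}|B_\omega^\dagger K^{\otimes f'}B_\omega|\psi_Z^{\otimes f'}\rangle.$$
The operator $K^{\otimes f'}$ commutes with $B_\omega$. The last factor thus integrates over all $\omega$ to $\langle\psi_Z|K|\psi_Z\rangle^{f'}$. By (2), the right side of (3) is at most $e^{Ls^2/2+sf\beta}\,\mathbb E\,e^{L\xi}$.

Under $|\varphi|^2$, the coordinates of $P$ are independent Gaussians of variance $1/L$. Gaussian concentration [15, Theorem 5.5] gives $\mathbb E\,e^{t\ell}\le e^{t\mathbb E\ell+t^2/(2L)}$. Hence (3) is at most
$$\exp\big(sf\beta+s\sqrt{LN}+2Ls^2\big).$$
Markov's inequality with $s=\sqrt{\lambda/L}$ finishes the proof. ∎

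## III. Interfacing Analysis

### A. Blocks & Byzantine Vehicles

A flagged echo block has two useful properties. Its bias is $O(f/m)$ in every dimension, and its statistical noise shrinks as the current estimate improves.

**Proposition 4.** *Let $M=\operatorname{Im}(zW\overline{\tau(W)})$ and $\lambda\ge0$. For each row below, the probability that the history is good and the stated bound fails is at most $e^{-\lambda}$.*

| Block | $L$ | Condition | Bound |
|---|---|---|---|
| (a) plain, direct, $V=I$ | $Cm$ | $d^2+\lambda\le m$ | $\Vert Y/m-\Phi_U\Vert\le C\big(f/m+\sqrt{(d^2+\lambda)/m}\big)$ |
| (b) flagged, direct | $Cm/d$ | $d(d+\lambda)\le m$ | $\Vert dY^T/m-M\Vert\le C\big(f/m+\sqrt{d(d+\lambda)/m}\big)$ |
| (c) flagged, echo, $z=1$ | $Cmr/d$ | $d(d+\lambda)\le mr$ | $\Vert dY^T/m-\nu(W)\Vert\le C\big(f/m+\sqrt{rd(d+\lambda)/m}\big)$ |

*In (a) and (b), every history is good. In (c), a history is good if $\operatorname{dist}(W,I)\le r$.*

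*Proof.* Take $H=\pm uu^\dagger$ for a unit vector $u$, and $\ell=\|Pu\|$. Since $\mathbb E\,\ell^2=k/L$, we can use $N=k$. For real $|\theta|\le2$, the Dyson series gives
$$e^{i\theta Z}=e^{i\theta P}\big(I+\theta s\tilde H+O_1(s^2)\big),\qquad\tilde H=\int_0^1e^{-it\theta P}He^{it\theta P}dt.$$
We have $\|\tilde H\|_1\le1$ and $\|e^{it\theta P}u-u\|\le2\ell$ for $|t|\le1$. Therefore
$$e^{i\theta Z}=e^{i\theta P}+\theta sH+O_1(\xi),\qquad(e^{i\theta Z})^\dagger e^{i\theta Z}=I+2\theta sH+O_1(\xi).\tag{4}$$
In each formula, the last two terms together are also $O_1(s)$. We now verify (2).

*a. Plain site.* By (4), $g=1+2s\operatorname{Tr}H\Phi_U+O(\xi)$. Take $K=(1+Cs)I$. Then (2) holds with $\mu=2\operatorname{Tr}H\Phi_U$, $a=\beta=C$ and $a'=0$.

*b. Flagged site, Byzantine vehicle.* Set $\mu=2\tau(M^TH)$, so that $|\mu|\le2/d$. The operator $\Omega$ is diagonal in $\sigma_z$, with blocks $E_\pm=(e^{\pm iZ})^\dagger e^{\pm iZ}$ on $R$. Take
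$$K=I+|E_+-I|+|E_--I|=I+O_1(s).$$
In an echo block,
$$\langle\psi_Z|K|\psi_Z\rangle=\tfrac12\sum_\pm\tau\big((e^{\pm iZ})^\dagger Ke^{\pm iZ}\big)=1+O(s/d).$$
In a direct block, it equals $\tau(K)=1+O(s/d)$. So the second inequality in (2) holds with $\beta=C/d$ and $a'=0$.

*c. Flagged site, honest vehicle.* Let $\Gamma=\frac12\operatorname{Im}(zW_AW_{A'}^\dagger)$, and write $\langle\cdot\rangle$ for expectation in $\psi$. Direct multiplication gives
$$W_+^\dagger W_++W_-^\dagger W_-=I,\qquad W_+^\dagger W_-=i\Gamma,\qquad\langle\Gamma H_R\rangle=\mu/4.$$

In a direct block, (4) gives $\Omega=I+2s\sigma_zH_R$ up to an error with diagonal blocks $O_1(\xi)$. The state $Q\psi$ is maximally mixed on $R$, so this error contributes $O(\xi/d)$. Moreover,
$$Q^\dagger\sigma_zQ=\sigma_z(W_+^\dagger W_+-W_-^\dagger W_-)-2\sigma_y\Gamma.$$
Since $\langle\sigma_z\rangle=0$ and $\langle\sigma_y\rangle=-1$, we obtain $g=1+s\mu+O(\xi/d)$. Thus $a=C/d$ suffices.

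In an echo block, $e^{iG(Z)}Qe^{-iG(Z)}=W_++W_-\Sigma$, where
$$\Sigma=\sigma_xe^{-2i\sigma_zZ}=\sigma_x\cos2Z-\sigma_y\sin2Z$$
acts on the flag and $R$. This yields the exact identity
$$g=1+\langle W_-^\dagger W_-(\Sigma^\dagger\Sigma-I)\rangle+\langle i\Gamma(\Sigma-\Sigma^\dagger)\rangle.$$
Take the expectation over the flag and apply (4). In $\Sigma^\dagger\Sigma-I$, the two first-order terms cancel and leave $O_1(\xi)$. The operator $i(\Sigma-\Sigma^\dagger)$ becomes
$$-2\operatorname{Im}\sin2Z=4sH+O_1(\xi).$$
For any operator $D$ on $AA'$ and $E$ on $R$, we have $|\langle D\otimes E\rangle|\le\|D\|\|E\|_1/d$. On good histories with $z=1$, we also have $\|\Gamma\|\le\|W_-\|\le\min\{1,r\}$. Hence $g=1+s\mu+O(r\xi/d)$, and $a=Cr/d$ suffices.

*d. Union bound.* The unit sphere of $\mathbb C^k$ has a $1/4$-net of at most $9^{2k}$ points. The norm of a Hermitian matrix is at most twice the largest absolute value of its quadratic form on this net [16]. Apply Lemma 3, with $\lambda+5k$ in place of $\lambda$, to both signs and every net point. The conditions in the table ensure $\lambda+5k\le L$.

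In case (a), this bounds $\|Y-m\Phi_U\|$ by $C\big(f\beta+\sqrt{L(k+\lambda)}\big)$. In cases (b) and (c), it gives the same bound for $\|Y-mM^T/d\|$. Rescaling proves all three rows. ∎

### B. Achievable Precision

*a. Product probes.* Use three direct blocks of size $m$. The first is plain, and we choose a unitary $V$ that maximizes $\operatorname{Tr}\Phi_VY$. If the error in (a) is at most $1/4$, then
$$|\tau(W)|^2=\operatorname{Tr}\Phi_V\Phi_U\ge1/2.$$

The other two blocks are flagged, with $z=1$ and $z=i$. They estimate the imaginary and real parts of $T=W\overline{\tau(W)}$. If each has error at most $\eta$, they give a matrix $\hat T$ with $\|\hat T-T\|\le2\eta$.

All singular values of $T$ equal $t=|\tau(W)|$. A unitary polar factor $\hat W$ of $\hat T$ therefore satisfies $\|t\hat W-T\|\le4\eta$, so $\operatorname{dist}(\hat W,W)\le6\eta$. The estimate $V_0=V\hat W$ obeys
$$\Pr\Big[\operatorname{dist}(V_0,U)>C\Big(\frac fm+\sqrt{\frac{d(d+\lambda)}m}\Big)\Big]\le3e^{-\lambda}\qquad(\lambda\ge0).\tag{5}$$
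If a condition used above fails, (5) is trivial for large $C$, because distances are at most 2. Taking $m=\lfloor n/3\rfloor$ and integrating over $\lambda$ proves the upper bound on $\mathcal E_{\rm prod}$. The case $n<3$ is trivial.

*b. Entangled probes.* We now refine $V_0$ with echo blocks.

**Proposition 5.** *Let $\Lambda\ge d^2+f$ and $r=C\Lambda/n$. There is a parallel protocol whose error $\Delta$ satisfies*
$$\Pr[\Delta>r]\le e^{-\Lambda/d},\qquad\mathbb E[\Delta^21_{\Delta>r}]\le Cr^2e^{-\Lambda/d}.$$

*Proof.* Put $p=e^{-\Lambda/d}\le e^{-2}$ and $r_j=2^{-j}/64$, and fix an integer $J\ge0$. Apply (5) with $m=\lceil C(J+1)\Lambda\rceil$ and $\lambda=2(J+1)\Lambda/d$. Then $\operatorname{dist}(V_0,U)\le r_0$, except with probability $3p^{2(J+1)}$.

For $j=0,\dots,J-1$, use a flagged echo block with correction $V_j$, radius $r_j$ and size
$$m_j=\lceil C(J-j)\Lambda/r_j\rceil.$$
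Let $\hat\nu=dY^T/m_j$. Set $V_{j+1}=V_je^{i\hat\nu}$ if $\|\hat\nu\|\le3r_j$, and $V_{j+1}=V_j$ otherwise. The output is $V_J$.

Apply Proposition 4(c) with $\lambda=2(J-j)\Lambda/d$. Outside an event of probability $p^{2(J-j)}$, the bound $\operatorname{dist}(V_j,U)\le r_j$ implies $\|\hat\nu-\nu(W)\|\le r_j/4$. By (1), the update is then accepted, and
$$\operatorname{dist}(V_{j+1},U)\le r_j/4+16r_j^2\le r_{j+1}.$$
The total failure probability is at most $3p^{2(J+1)}+\sum_{k\ge1}p^{2k}\le p$.

If the first failure occurs in block $j$, the final error is at most $r_j+3\sum_{i\ge j}r_i\le7r_j$. Failures thus contribute at most
$$12p^{2(J+1)}+49r_J^2\sum_{k\ge1}4^kp^{2k}\le Cr_J^2p$$
to the mean square error.

Since $\sum_kk2^{-k}=2$, the protocol uses at most $C_1\Lambda/r_J$ vehicles for an absolute constant $C_1$. Take the largest $J$ for which this is at most $n$. Then $r_J\le2C_1\Lambda/n$. If there is no such $J$, then $r\ge2$ for large $C$ and the claim is trivial. ∎

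The choices $\Lambda=d^2+f$ and $\Lambda=d^2+f+d\log(1/\delta)$ prove the remaining upper bounds of Theorem 1.

### C. Precision Limits

*a. Dimension.* Theorem 1.2 of [2] states that estimating a unitary channel to diamond norm $\epsilon<1/8$, with probability $2/3$, requires $\Omega(d^2/\epsilon)$ uses, even sequentially. With Markov's inequality, this gives $\mathcal E_{\rm seq}\ge c\min\{1,d^2/n\}$.

*b. Byzantine vehicles.* Let $S$ be a Hermitian matrix with spectrum $\{1,-1\}$. For $0<\epsilon\le1/2$, define $\theta\in(0,\pi/4]$ by $(1-\epsilon)\sin2\theta=\epsilon$. The unitaries $U_\pm=e^{\pm i\theta S}$ are at distance $2\sin\theta$.

Corrupt each vehicle independently with probability $\epsilon$. When $U=U_\pm$, let the corrupted vehicles apply $e^{\mp i\pi S/4}$. Each vehicle then implements a channel that fixes the diagonal blocks of $S$ and multiplies one off-diagonal block by
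$$(1-\epsilon)e^{\pm2i\theta}\mp i\epsilon=(1-\epsilon)\cos2\theta.$$
This channel is the same under both hypotheses.

To respect its budget, the adversary corrupts nobody if more than $f$ vehicles were drawn. Let $q$ be the probability of that event. The two output distributions then differ by at most $2q$ in total variation. For every output, the squared distances to $U_+$ and $U_-$ sum to at least $2\sin^2\theta$. Hence
$$\mathcal E_{\rm seq}^2\ge(1-2q)\sin^2\theta.\tag{6}$$

For $f\ge1$, take $\epsilon=f/(4n)$. Markov's inequality gives $q\le1/4$, so $\mathcal E_{\rm seq}\ge cf/n$.

In the regime of Theorem 2, take $\epsilon=(1-\gamma)f/n$ for a fixed $\gamma\in(0,1)$. Chebyshev's inequality gives $q\le1/(\gamma^2f)\to0$, and $\sin\theta\sim\epsilon/2$. Letting $\gamma\to0$ proves the lower bound of Theorem 2.

*c. Product probes.* Let all vehicles be honest. Take $U=e^{iX}$ with $X=\sum_ax_aT_a$, where the $T_a$ form an orthonormal basis of the $D=d^2-1$ traceless Hermitian directions. Draw the $x_a$ as independent centered Gaussians of variance $d/n$.

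Duhamel's formula and $\sum_aT_a^2\le dI$ give $\sum_a\|\partial_ae^{iX}\psi\|^2\le d$ for every purified probe $\psi$. Quantum Fisher information is additive on product states and bounds the Fisher information of any measurement [17]. So the Fisher matrix of the data has trace at most $4nd$.

Apply the van Trees inequality [18] to each coordinate and sum, using convexity. Every estimator $\hat X$ satisfies
$$\mathbb E\|\hat X-X\|^2\ge\frac1d\,\mathbb E\|\hat X-X\|_2^2\ge\frac1d\cdot\frac{D^2}{4nd+Dn/d}\ge\frac{d^2}{9n}.$$
Take $\hat X=\nu(\hat U)$. By (1) and the standard Gaussian matrix bound $\mathbb E\|X\|^4\le C(d^2/n)^2$ [16],
$$2\mathcal E_{\rm prod}\ge\frac d{3\sqrt n}-\frac{Cd^2}n.$$
This gives $\mathcal E_{\rm prod}\ge cd/\sqrt n$ once $n/d^2$ exceeds a large constant. For smaller $n$, paragraph *a* gives $\mathcal E_{\rm prod}\ge c$. Together with paragraph *b*, this completes the proof of Theorem 1. ∎

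### D. Cost per Byzantine Vehicle

It remains to prove the upper bound of Theorem 2. Constants in this subsection may depend on $d$. We use a plain echo block to measure the whole average deviation of the returned states. The non-unitary part of this deviation restricts how much rotation the adversary can have faked.

*a. Consistent rotations.* Let $\mathcal J=\{J\ge0:\operatorname{Tr}_AJ=I/d\}$ be the set of Choi states of channels. On traceless Hermitian matrices, use the norm
$$\|x\|_\circ=\min_{t\in\mathbb R}\|x-tI\|,$$
which is half the spread of the eigenvalues. It satisfies $\|x\|\le2\|x\|_\circ$ and $\operatorname{dist}(e^{ix},e^{iy})\le\|x-y\|_\circ$.

For a Hermitian $M$ on $AR$, let $\mathcal S_\eta(M)$ be the set of traceless Hermitian $x$ for which $M-i[x_A,\Phi]$ is within Frobenius distance $\eta$ of $\mathcal J$. Let $\rho(\eta)$ be the supremum over $M$ of the radius of a smallest $\|\cdot\|_\circ$-ball containing $\mathcal S_\eta(M)$.

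**Lemma 6.** $\limsup_{\eta\to0}\rho(\eta)\le1/2$.

*Proof.* Suppose $x,x'\in\mathcal S_0(M)$ and put $y=x-x'$. Then $i[y,\cdot]$ is the difference of two channels. Apply it to the equal superposition of a top and a bottom eigenvector of $y$. The result has trace norm $2\|y\|_\circ$, which must be at most 2. So $\mathcal S_0(M)$ has diameter at most 1.

The partial trace $\operatorname{Tr}_A[x_A,\Phi]$ vanishes, so only positivity constrains $x$. In the decomposition $\mathbb C|\Phi\rangle\oplus|\Phi\rangle^\perp$,
$$M-i[x_A,\Phi]=\begin{pmatrix}\alpha&b^\dagger\\b&B\end{pmatrix},\qquad b=b_0-ix_A|\Phi\rangle,$$
where $\alpha,B,b_0$ do not depend on $x$. If $\mathcal S_0(M)$ is nonempty, then $\alpha,B\ge0$, and positivity says that $b$ lies in the image of the unit ball under $(\alpha B)^{1/2}$. Thus $\mathcal S_0(M)$ is a real affine section of an ellipsoid, and is centrally symmetric. Its radius is therefore at most $1/2$.

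Now let $\eta_j\to0$, and take any $M_j$ with $\mathcal S_{\eta_j}(M_j)$ nonempty. Translate so that each set contains 0. The $M_j$ and the sets are then uniformly bounded. Along a subsequence with $M_j\to M$, every accumulation point of the sets lies in $\mathcal S_0(M)$. So these sets eventually lie in any neighborhood of a ball of radius $1/2$. ∎

*b. Measurement.* Fix small $\gamma,\eta>0$. Apply Proposition 5 to $\lceil\gamma n\rceil$ vehicles with $\Lambda=d^2+f$. This gives an estimate $V$ and a radius $r=O(f/n)$, where we now also allow constants to depend on $\gamma$.

Put the remaining $m$ vehicles in one plain echo block with $L=C(mr+f)=O(f)$. Call a history good if $\operatorname{dist}(V,U)\le r$. In that case, write $W=e^{iX}$ with $X$ traceless and $\|X\|\le4r$.

We apply Lemma 3 with any $\|H\|_2\le1$, $\ell=\|P\|_2$ and $N=d^4$. By the Dyson series, $T=e^{iP}e^{-iZ}$ satisfies $T=I-sH+O(\xi)$ and $T^{\pm1}=I+O(s)$. The unitary $\tilde W=e^{iP}W_Ae^{-iP}$ satisfies $\tilde W=W_A+O(r\ell)$ and $\tilde W=I+O(r)$. Hence
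$$e^{iZ}W_Ae^{-iZ}=\tilde W+T^{-1}[\tilde W-I,\,T-I].$$
The second term equals $s[H,W_A]+O(r\xi)$, and its norm is $O(rs)$. It follows that
$$g=1+s\mu+O(r\xi),\qquad\mu=2\operatorname{Tr}H(\Phi_W-\Phi)=O(r).$$

Let $h(H)=\max_{J\in\mathcal J}\operatorname{Tr}HJ$. By semidefinite duality, with both programs strictly feasible, there is a Hermitian $K_H$ on $R$ such that
$$I\otimes K_H\ge H,\qquad\tau(K_H)=h(H).$$
These conditions imply $\|K_H\|\le C$. Since $\Omega=I+2sH+O(\xi)$, we may take $K=(1+C\xi)I+2sK_H$. With $\psi_Z=e^{-iP}T|\Phi\rangle$, we obtain
$$\langle\psi_Z|K|\psi_Z\rangle=1+2s\big(h(H)-\operatorname{Tr}H\Phi\big)+O(\xi).$$
So (2) holds with $a=Cr$, $a'=C$ and $\beta=2(h(H)-\operatorname{Tr}H\Phi)+Cr\ge0$.

Set $M=\Phi+Y/f$ and $x=mX/f$. Then
$$(m/f)(\Phi_W-\Phi)=i[x_A,\Phi]+O(mr^2/f),$$
and the last term tends to zero. Apply Lemma 3 with $\lambda=\sqrt f$ to a finite $\eta$-net of the unit Frobenius ball. Outside an event of probability $o(1)$, on good histories the matrix $M'=M-i[x_A,\Phi]$ satisfies
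$$\operatorname{Tr}HM'\le h(H)+\eta$$
for every $H$ in the net.

The function $h$ is 1-Lipschitz and at most 1 on the ball. Hence $\|M'\|_2\le3$, and $\operatorname{Tr}HM'\le h(H)+5\eta$ on the whole ball. Since $\mathcal J$ is convex, this means $x\in\mathcal S_{5\eta}(M)$.

*c. Estimate.* Let $\hat x$ be the center of a smallest ball containing $\mathcal S_{5\eta}(M)$, and set $\hat X=f\hat x/m$. Replace $\hat X$ by 0 if the set is empty or $\|\hat X\|>6r$. Output $Ve^{i\hat X}$.

When the history is good and $x\in\mathcal S_{5\eta}(M)$, we have $\|\hat X-X\|_\circ\le\rho(5\eta)f/m\le r$. No replacement occurs, and the error is at most $\rho(5\eta)f/m$.

The other good histories have probability $o(1)$ and error at most $7r$. On bad histories, the error is at most $7\operatorname{dist}(V,U)$. By Proposition 5, these two cases contribute $o(r^2)$ to the mean square error. Therefore
$$\limsup\frac nf\,\mathcal E_{\rm par}\le\frac{\rho(5\eta)}{1-\gamma}.$$
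Letting $\eta,\gamma\to0$ and using Lemma 6 proves Theorem 2. ∎

### E. Synergy Evaluation

For $n\ge d^2$, Theorem 1 divides deployments into three regions. All entries hold up to absolute constants.

| Byzantine vehicles | Entangled probes | Product probes | Gain |
|---|---|---|---|
| $f\le d^2$ | $d^2/n$ | $d/\sqrt n$ | $\sqrt n/d$ |
| $d^2\le f\le d\sqrt n$ | $f/n$ | $d/\sqrt n$ | $d\sqrt n/f$ |
| $f\ge d\sqrt n$ | $f/n$ | $f/n$ | $1$ |

In the first region, the fleet keeps its attack-free precision up to a constant factor. In the second, the attackers set the error, but entanglement is still needed to reach that limit. In the third, entanglement between probes gains at most a constant factor. Sequential visits gain at most a constant factor in every region.

## IV. Conclusion

We have turned the sensor-fusion use case of [1] into a provable advantage with matching upper and lower bounds. The costs of dimension and of malicious vehicles add rather than multiply, and one round of probes suffices. For fixed $d$ and $1\ll f\ll n$, each attacker costs asymptotically $1/(2n)$, whatever the dimension. For a spin sensor, this is an error of $f/n$ radians in the Bloch rotation.

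The model assumes a trusted node with ideal operations and a field common to all honest vehicles. A lost or altered probe must be counted among the $f$ faults. We have not optimized the constants in Theorem 1 or bounded the circuit cost of the pointer. The other use cases in [1], such as blind computing and Byzantine voting, are not addressed here.

## V. Recommendation for Action

Before investing in entanglement between vehicles, a developer should compare the expected number of compromised vehicles and failed links with $d\sqrt n$. Above that scale, independent probes are already optimal up to a constant. Far below it, entanglement gives a gain that grows with the fleet, and the echo blocks realize that gain without any quantum processing in the vehicles beyond exposing and returning a probe.

The next theoretical steps are to remove the trusted node, to treat fields that vary along the platoon, and to compile the pointer into small circuits.
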